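\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\overline{\mathcal{D}}}

\title{Free Triples and Top Trading Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We ask on which preference domains group strategy-proofness, individual rationality, and efficiency single out Top Trading Cycles in Shapley--Scarf housing markets.
Among domains in which every object can be raised to the top step by step, they do so in all submarkets if and only if any three objects can be ranked in all six ways.
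In particular, Top Trading Cycles is the only such mechanism for distance-based preferences over generic locations in the plane, where neither strategy-proofness nor non-obvious group manipulability gives uniqueness.
For single-peaked preferences on a graph, it is the only one if and only if the graph is 2-connected.
\end{abstract}

\section{Introduction}

In the housing market of Shapley and Scarf (1974), incentives leave the designer little choice.
When all strict preferences are admissible, Top Trading Cycles (TTC) is the only individually rational, Pareto efficient, and strategy-proof mechanism (Roth, 1982; Ma, 1994).
It also withstands manipulation by groups (Bird, 1984).
Preferences over houses are often structured by location or size, however, and structure can make room for other mechanisms.
The leading example is the crawler of Bade (2019) for single-peaked preferences on a line.

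Two recent papers have clarified what drives uniqueness.
Goel and Tamura (2025) settled the question for individual incentives: Ma's theorem holds on a domain exactly when the domain satisfies their \textit{top-two condition}.
This condition is demanding.
If every object can be ranked first, it requires that any two objects can be ranked first and second.
It therefore fails whenever agents rank five or more houses on a map by distance from an ideal point.
Doi, Ikeda, and Nakamura (2026) turned to groups.
They introduced mechanisms that are \textit{not obviously group manipulable (NOGM)} and used this property to characterize TTC on the full and single-dipped domains.
Both domains satisfy the top-two condition.
It thus remained open whether group incentives can single out TTC where individual incentives cannot.

We first show that NOGM cannot, as long as every object can be ranked first.
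Together with individual rationality and Pareto efficiency, it characterizes TTC exactly under the top-two condition.

Our main result is that group strategy-proofness reaches much further.
We consider domains in which each object can be raised to the top by successive swaps of consecutively ranked objects.
On these domains, the top-two condition can be replaced by the \textit{free triple} condition familiar from Arrow (1951): any three objects can be ranked in all six ways, no matter where the other objects are placed.
Under this condition, TTC is the only individually rational and group strategy-proof mechanism that is pair efficient or onto.
The condition is also necessary for uniqueness to hold in every submarket.

For distance-based preferences, a triple is free unless its three houses lie on a line.
Hence the alternatives to TTC that exist on a line have no group strategy-proof counterpart for generic locations in two or more dimensions.
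For single-peaked preferences on a graph, we obtain an exact answer for each fixed market: an alternative to TTC exists if and only if the graph has a cut vertex.
There is an alternative on every tree, and there is none on a circle.

The closest characterizations in the literature are the following.
Takamiya (2001) characterized TTC by individual rationality, ontoness, and group strategy-proofness, and Ekici (2024) by individual rationality, pair efficiency, and strategy-proofness, both on the full domain.
Tamura (2023) and Hu and Zhang (2024) treated the single-dipped domain, and Ekici and Yenmez (2026) examined a pairwise participation axiom on the single-peaked and single-dipped domains.
Proofs of Ma's theorem and its variants typically let an agent report her endowment immediately below the object she wants.
This report is unavailable on our domains.
In its place we use an extension theorem, which enlarges the domain of any strategy-proof and non-bossy mechanism, and an induction that removes one trader at a time.
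The extension theorem holds under arbitrary feasibility constraints.

Our constructions of alternatives to TTC borrow two ideas.
The NOGM mechanism uses Goel and Tamura's device of replacing a swap by a long cycle, at a smaller set of profiles.
The group strategy-proof mechanism lets an agent approach her favorite house through an intermediate trade, as the mechanisms of Bade (2019), Liu (2018), and Huang and Tian (2024) do on a line.

Section~\ref{sec:model} sets up the model, Section~\ref{sec:results} states the results, and Section~\ref{sec:con} concludes.
Appendix~A proves the extension theorem in a general framework.
Appendix~B contains the proofs for Section~\ref{sec:results}, and Appendix~C examines the role of each assumption.

\section{Model}
\label{sec:model}

There are agents $N=\{1,\ldots,n\}$, where $n\ge3$, and objects $O=\{o_1,\ldots,o_n\}$.
Agent $i$ owns $o_i$, and $O_S=\{o_i\mid i\in S\}$ for $S\subseteq N$.
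An \textit{allocation} is a bijection $a:N\to O$.
A \textit{domain} $\D$ is a nonempty set of strict preferences over $O$, and a \textit{mechanism} $\varphi$ maps each profile $\succ\in\D^N$ to an allocation.
We write $\succeq_i$ for the weak version of $\succ_i$, and
\[
U(\succ_i,o)=\{o'\in O\mid o'\succ_i o\}
\]
for the upper contour set of $o$.
A \textit{submarket} consists of a set $S\subseteq N$ of at least three agents, the objects $O_S$, and the restrictions to $O_S$ of the preferences in $\D$.
The whole market counts as a submarket.

A domain is \textit{top-attainable} if each object is ranked first by some preference in it.
For such a domain, the \textit{top-two condition} of Goel and Tamura (2025) says that, for any distinct $o$ and $o'$, some preference ranks $o$ first and $o'$ second.
A domain has \textit{free triples} if, for any distinct $o,o',o''$, some preference ranks $o$ above $o'$ and $o'$ above $o''$.
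Two preferences are \textit{adjacent} if they differ only by a swap of two consecutively ranked objects.

\begin{definition}
A domain $\D$ is \textbf{top-reachable} if, for each $o\in O$, it contains a preference $\succ^o$ that ranks $o$ first and has the following property: from every preference in $\D$ there is a sequence of successively adjacent preferences in $\D$ that ends at $\succ^o$ and along which no object overtakes $o$.
\end{definition}

For instance, a top-attainable domain is top-reachable if any two of its preferences are joined by adjacent steps that reverse no pair of objects twice.
Conditions of this kind are standard in the study of local incentive constraints (Sato, 2013).

Two families of domains serve as applications.
In a \textit{Euclidean domain}, the objects are distinct points of $\mathbb R^d$, and $\D$ consists of all strict rankings by distance from an ideal point.
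We assume throughout that different pairs of objects have different perpendicular bisectors, which holds for almost all locations.
Such a domain is top-reachable.
Indeed, let $\succ^o$ come from an ideal point close to $o$.
The ideal points that induce a given ranking form an open set, so any ranking can be joined to $\succ^o$ by a segment that crosses the bisectors one at a time.
Each bisector is crossed at most once, so nothing overtakes $o$.\footnote{The same argument applies to utilities that are affine in a type drawn from an open convex set, provided that each object can be ranked first and different pairs of objects have different indifference hyperplanes.}

For the second family, let $G$ be a connected graph with vertex set $O$.
A preference is \textit{single-peaked on $G$} if, for every $k$, its $k$ best objects induce a connected subgraph.
Let $\mathcal P(G)$ be the set of these preferences.
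A path gives the usual single-peaked domain, a tree gives the domain of Demange (1982), a cycle gives that of Peters and Lackner (2020), and the complete graph gives the full domain.
The graph is \textit{2-connected} if it has no cut vertex, that is, no vertex whose removal disconnects it.

We turn to properties of mechanisms.
Given $\succ_S$, an allocation $a$ \textit{dominates} $b$ \textit{for} $S$ if $a_i\succeq_i b_i$ for all $i\in S$, with at least one strict preference.
A coalition $S$ \textit{blocks} $b$ if some allocation $a$ with $a(S)=O_S$ dominates $b$ for $S$.
A mechanism $\varphi$ is \textbf{individually rational} if $\varphi_i(\succ)\succeq_i o_i$ always holds.
It is \textbf{Pareto efficient} if $\varphi(\succ)$ is never dominated for $N$, and \textbf{pair efficient} if no two agents ever both prefer each other's assignments.
It is \textbf{onto} if every allocation is chosen at some profile.
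On a top-attainable domain, Pareto efficiency implies the last two properties.

A mechanism is \textbf{group strategy-proof} if there are no $S$, $\succ$, and $\succ'_S$ such that $\varphi(\succ'_S,\succ_{-S})$ dominates $\varphi(\succ)$ for $S$ at $\succ_S$.
It is \textbf{strategy-proof} if this holds for singletons $S$.
It is \textbf{non-bossy} if a change in one agent's report that leaves her assignment unchanged leaves the allocation unchanged.
Group strategy-proofness implies non-bossiness, since otherwise that agent and an affected agent could manipulate together at one of the two profiles.

The \textit{TTC} mechanism lets each remaining agent point to the owner of her best remaining object.
The agents in a cycle receive the objects they want and leave, and the step is repeated.
The outcome does not depend on the order in which cycles are removed, and it is the only allocation that no coalition blocks (Roth and Postlewaite, 1977).
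On every domain, TTC is individually rational, Pareto efficient, and group strategy-proof (Bird, 1984; P\'apai, 2000).

\section{Group Incentives on Restricted Domains}
\label{sec:results}

\subsection{Obvious Group Manipulations}

We recall the definition of Doi, Ikeda, and Nakamura (2026).
Fix a coalition $S$ with true preferences $\succ_S$.
An allocation is \textit{attainable} under a report $\succ'_S$ if it equals $\varphi(\succ'_S,\succ_{-S})$ for some $\succ_{-S}$.
An attainable allocation is \textit{best} if no attainable allocation dominates it for $S$, and \textit{worst} if it dominates none, where domination is evaluated at $\succ_S$.
The report $\succ'_S$ is an \textit{obvious group manipulation} if
\begin{itemize}
\item[(a)] some best allocation under $\succ'_S$ dominates every best allocation under $\succ_S$, or
\item[(b)] some worst allocation under $\succ_S$ is dominated by every worst allocation under $\succ'_S$.
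\end{itemize}
A mechanism is \textbf{NOGM} if it admits no such manipulation.
They show that every group strategy-proof mechanism is NOGM.

\begin{proposition}
\label{prop:nogm}
Let $\D$ be top-attainable.
TTC is the only individually rational, Pareto efficient, and NOGM mechanism on $\D^N$ if and only if $\D$ satisfies the top-two condition.
\end{proposition}

Goel and Tamura (2025) proved the same statement with strategy-proofness in place of NOGM.
Although neither property implies the other, they single out TTC on exactly the same top-attainable domains.

\subsection{Group Strategy-Proofness}

Our main theorem shows that excluding all group manipulations gives uniqueness on many more domains.

\begin{theorem}
\label{thm:main}
Let $\D$ be a top-reachable domain with free triples.
For a mechanism $\varphi$ on $\D^N$, the following are equivalent:
\begin{itemize}
\item[(i)] $\varphi$ is individually rational, pair efficient, and group strategy-proof.
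\item[(ii)] $\varphi$ is individually rational, onto, and group strategy-proof.
\item[(iii)] $\varphi$ is TTC.
\end{itemize}
The equivalence also holds with strategy-proofness and non-bossiness in place of group strategy-proofness.
\end{theorem}

The proof has two parts.
We first extend $\varphi$ to all preferences that can be assembled from upper contour sets occurring in $\D$.
On the larger domain, an agent still may be unable to rank her endowment second.
She can, however, keep her first choice and rank any \textit{one} other object below her endowment.
This is enough for the second part.
If a member of a top trading cycle receives an outsider's object, all agents except its owner can reject that object while the cycle stays unexecuted.
The outsider then drops out of trade, and induction applies.

Three points that are not collinear are ranked in all six ways by ideal points near their circumcenter.
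We therefore obtain the following.

\begin{corollary}
\label{cor:euclid}
On a Euclidean domain with no three objects on a line, TTC is the only individually rational, pair efficient, and group strategy-proof mechanism.
\end{corollary}

In the plane, two objects can be ranked first and second only if their Voronoi cells share an edge.
These pairs form a planar graph, so the top-two condition fails when $n\ge5$.
Corollary~\ref{cor:euclid} is then false with strategy-proofness alone, by Goel and Tamura's theorem, and false with NOGM, by Proposition~\ref{prop:nogm}.
In particular, the weakening of Takamiya's axioms that Doi, Ikeda, and Nakamura obtained on the full domain is not available there.

The next theorem shows that free triples are exactly what uniqueness across submarkets requires.

\begin{theorem}
\label{thm:iff}
Let $\D$ be top-reachable.
TTC is the only individually rational, Pareto efficient, and group strategy-proof mechanism in every submarket if and only if $\D$ has free triples.
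\end{theorem}

For single-peaked preferences on a graph, there is no need to pass to submarkets.

\begin{theorem}
\label{thm:graph}
TTC is the only individually rational, Pareto efficient, and group strategy-proof mechanism on $\mathcal P(G)^N$ if and only if $G$ is 2-connected.
\end{theorem}

In both theorems, Pareto efficiency can be replaced by pair efficiency or by ontoness.
The proof also covers the \textit{circular domain}, whose $2n$ preferences list the objects around a circle, from any starting point and in either direction.
Table~\ref{tab} compares the three incentive conditions.
Its strategy-proofness column follows from Goel and Tamura's theorem.

\begin{table}[h]
\centering\small
\begin{tabular}{lccc}
\toprule
Domain & Strategy-proof & NOGM & Group strategy-proof\\
\midrule
Single-peaked on $G$ & iff $G$ complete & iff $G$ complete & iff $G$ 2-connected\\
Generic planar, $n\ge5$ & no & no & yes\\
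Circular, $n\ge4$ & no & no & yes\\
\bottomrule
\end{tabular}
\caption{Is TTC the only individually rational and Pareto efficient mechanism with the given incentive property?}
\label{tab}
\end{table}

\section{Conclusion}
\label{sec:con}

Restricting preferences often creates strategy-proof or NOGM alternatives to TTC.
We have shown that it creates group strategy-proof alternatives much more rarely.
On a top-reachable domain, such an alternative exists only if some ranking of some three objects is excluded altogether.
For single-peaked preferences on a graph, one exists exactly when a single house separates the graph.

We have not determined the exact condition for a fixed market on every top-reachable domain.
For example, the case of planar locations in which some, but not all, houses lie on a line remains open.
Our results also leave aside domains in which some object is never ranked first.

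\section*{APPENDIX A: A General Extension Theorem}

In this appendix, a mechanism takes values in an arbitrary set $X\subseteq O^N$, and agents may have different domains $\D_i$.
Single preferences are denoted by $P$ and $Q$.
The \textit{menu} of agent $i$, given the others' reports, is the set of objects that she obtains from some report.
A mechanism is strategy-proof and non-bossy for $i$ exactly when she always receives her best object in her menu and the outcome depends on her report only through that object.
Applying this to one agent at a time gives a standard fact.

\begin{lemma}
\label{lem:mono}
Let $\varphi$ be strategy-proof and non-bossy, and let $\varphi(\succ)=a$.
If $\succ'$ is an admissible profile with $U(\succ'_i,a_i)\subseteq U(\succ_i,a_i)$ for all $i$, then $\varphi(\succ')=a$.
\end{lemma}

The \textit{closure} $\Db$ of $\D$ is the set of all strict preferences $P$ such that, for each $o\in O$, some $Q\in\D$ satisfies $U(Q,o)=U(P,o)$.
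The preference $Q$ may depend on $o$.
Clearly $\D\subseteq\Db$.

\begin{theorem}
\label{thm:ext}
If $\D$ is top-reachable, then every strategy-proof and non-bossy mechanism on $\D^N$ extends to a strategy-proof and non-bossy mechanism on $\Db^N$.
\end{theorem}

\begin{proof}
We enlarge one agent's domain at a time.
Let $\varphi$ be strategy-proof and non-bossy on $\prod_j\D_j$, where each $\D_j$ is $\D$ or $\Db$, and $\D_i=\D$.
Define $\psi$ for reports $P_i\in\Db$ as follows: find the $P_i$-best object in $i$'s menu under $\varphi$, and choose the outcome that $\varphi$ associates with that object.
Then $\psi$ extends $\varphi$ and is strategy-proof and non-bossy for $i$.

Fix an agent $m\ne i$, a report $P_i\in\Db$, and the reports of all agents other than $i$ and $m$, which we suppress.
Write $h(P_m)=\psi(P_i,P_m)$.
We must show that $h$ is strategy-proof and non-bossy for $m$.

\medskip\noindent
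\textbf{Step 1.} \textit{Let $P_m,P'_m\in\D$ be adjacent, with $c$ above $c'$ in $P_m$ and $c'$ above $c$ in $P'_m$.
Then $a=h(P_m)$ and $a'=h(P'_m)$ satisfy}
\begin{equation}
\label{eq:local}
a=a'\qquad\text{or}\qquad(a_m,a'_m)=(c,c').
\end{equation}

For every $Q_i\in\D$, the outcomes $\varphi(Q_i,P_m)$ and $\varphi(Q_i,P'_m)$ satisfy \eqref{eq:local}.
Indeed, if they differ, then $m$'s objects differ by non-bossiness, and $P_m$ and $P'_m$ rank these objects oppositely by strategy-proofness.

If $a_i=a'_i$, take $Q_i\in\D$ that ranks this object first.
Then $\varphi(Q_i,P_m)=a$ and $\varphi(Q_i,P'_m)=a'$, so \eqref{eq:local} holds.

Otherwise, by symmetry, suppose that $P_i$ ranks $a'_i$ above $a_i$.
Then $a'_i$ is in $i$'s menu at $P'_m$ but not at $P_m$.
We use two different reports of $i$.
First, let $Q_i\in\D$ rank $a'_i$ first.
Then $\varphi(Q_i,P'_m)=a'$, while $\varphi(Q_i,P_m)\ne a'$.
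Hence $a'_m=c'$.
Second, let $Q_i\in\D$ satisfy $U(Q_i,a_i)=U(P_i,a_i)$.
Then $\varphi(Q_i,P_m)=a$, while $\varphi(Q_i,P'_m)\ne a$ because $Q_i$ ranks $a'_i$ above $a_i$.
Hence $a_m=c$.

\medskip\noindent
\textbf{Step 2.} \textit{The restriction of $h$ to $\D$ is strategy-proof and non-bossy.}

Take $P_m\in\D$ and $o\in O$, and follow a sequence from $P_m$ to $\succ^o$ along which no object overtakes $o$.
By Step~1, the outcome changes only when $m$'s current object is overtaken, and she then receives the object that overtakes it.
Consequently,
\begin{equation}
\label{eq:top}
h_m(P_m)=o\quad\Longrightarrow\quad h(P_m)=h(\succ^o).
\end{equation}
This proves non-bossiness.
If instead $P_m$ ranks $o$ above $h_m(P_m)$, then $m$'s object stays below $o$ throughout the sequence, so $h_m(\succ^o)\ne o$.
By \eqref{eq:top}, no report in $\D$ gives her $o$.
This proves strategy-proofness.

\medskip\noindent
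\textbf{Step 3.} \textit{If $\D_m=\Db$, then $h$ is strategy-proof and non-bossy on $\Db$.}

Let $P_m\in\Db$ and $a=h(P_m)$.
Choose $Q_i,Q_m\in\D$ with $U(Q_i,a_i)=U(P_i,a_i)$ and $U(Q_m,a_m)=U(P_m,a_m)$.
The definition of $\psi$ gives $\varphi(Q_i,P_m)=a$, and Lemma~\ref{lem:mono} gives $\varphi(Q_i,Q_m)=a$.
Using the definition of $\psi$ again, we get $h(Q_m)=a$.
Thus every outcome of $h$ is already obtained on $\D$, so non-bossiness follows from Step~2.
Also by Step~2, $m$'s menu contains no object of $U(Q_m,a_m)=U(P_m,a_m)$, which gives strategy-proofness.
\end{proof}

The closure is useful because of the following property.
A \textit{lift} of $o$ in $P$ is a preference $P'$ that ranks $o$ first and satisfies $U(P',o')=U(P,o')$ for every $o'$ that $P$ ranks below $o$.
A domain is \textit{liftable} if it contains a lift of every object in each of its preferences.

\begin{lemma}
\label{lem:lift}
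If $\D$ is top-reachable, then $\Db$ is liftable.
\end{lemma}

\begin{proof}
Let $P\in\Db$ and $o\in O$, and take $Q\in\D$ with $U(Q,o)=U(P,o)$.
Along a sequence from $Q$ to $\succ^o$ in which nothing overtakes $o$, the object $o$ overtakes the members of $U(P,o)$ one by one.
Let $P'$ list $o$ first, then these objects in the reverse of the order in which they are overtaken, and then the remaining objects as in $P$.
This is a lift of $o$ in $P$.

It remains to check that $P'\in\Db$.
For $s\in U(P,o)$, let $Q^s\in\D$ be the preference reached just after $o$ overtakes $s$.
Both $U(Q^s,s)$ and $U(P',s)$ consist of $o$ and the objects overtaken later.
Moreover, $U(P',o)=U(\succ^o,o)$, and every other object has the same upper contour set as in $P\in\Db$.
\end{proof}

\begin{lemma}
\label{lem:gsp}
If $\D$ is liftable or top-reachable, then every strategy-proof and non-bossy mechanism on $\D^N$ is group strategy-proof.
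\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ext} and Lemma~\ref{lem:lift}, it suffices to treat liftable domains, where the argument of P\'apai (2000) applies.
Let $a=\varphi(\succ)$ and $b=\varphi(\succ'_S,\succ_{-S})$, with $b_i\succeq_i a_i$ for all $i\in S$.
For $i\in S$, let $\succ''_i$ be a lift of $b_i$ in $\succ_i$.
Then $U(\succ''_i,a_i)\subseteq U(\succ_i,a_i)$ and $U(\succ''_i,b_i)=\emptyset$.
By Lemma~\ref{lem:mono}, $\varphi(\succ''_S,\succ_{-S})$ equals both $a$ and $b$.
\end{proof}

\section*{APPENDIX B: Proofs of the Results in Section 3}
\renewcommand{\thesubsection}{B.\arabic{subsection}}
\setcounter{subsection}{0}

\subsection{Proof of Proposition~\ref{prop:nogm}}

Suppose that the top-two condition holds.
Here the argument of Doi, Ikeda, and Nakamura (2026) carries over.
Let $\varphi$ satisfy the three axioms, and suppose that $\varphi(\succ)$ is not the TTC allocation.
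Then some $S$ blocks it through an allocation $a$.
Let each $i\in S$ report $a_i$ first and, if $a_i\ne o_i$, report $o_i$ second.
By individual rationality, each cycle of $a$ within $S$ is either carried out or left at its endowments, and Pareto efficiency requires it to be carried out.
So every attainable allocation agrees with $a$ on $S$.
Some worst allocation under $\succ_S$ is weakly worse than $\varphi(\succ)$ for all of $S$, so this is a manipulation of type (b), a contradiction.

Now suppose that the condition fails, say because no preference ranks $o_2$ first and $o_1$ second.
Let $\Delta$ be the set of profiles at which
\begin{itemize}
\item agent 1 ranks $o_2$ first and agent 2 ranks $o_1$ first, and
\item giving agent 1 her second choice and everyone else her first choice is an allocation that forms a single cycle through all $n$ agents.
\end{itemize}
Any reports of agents 1 and 2 with these first choices can be completed to a profile in $\Delta$, since agent 1's second choice is not $o_1$.
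Let $\varphi$ choose this single cycle on $\Delta$ and agree with TTC elsewhere.
Then $\varphi$ is individually rational and Pareto efficient, and it differs from TTC.
We show that it is NOGM.

Suppose that (a) holds for $S$, with $b$ the best allocation under the misreport.
Let $S$ report truthfully, and let each $j\notin S$ rank $b_j$ first.
The outcome is weakly worse for all of $S$ than some best allocation under $\succ_S$.
So $b$ dominates it for $S$, and hence for $N$.
This contradicts Pareto efficiency.

Suppose that (b) holds for $S$ and $\succ'_S$, with worst allocation $w=\varphi(\succ)$.
Then every allocation attainable under $\succ'_S$ dominates $w$ for $S$.
Letting each agent outside $S$ rank her endowment first shows that $S$ blocks $w$.
Hence $\succ\in\Delta$.
Only agent 1 can improve on $w$, and only by receiving $o_2$, so $1,2\in S$.
If $S$ contained an agent $j\ge3$, she would have to keep $w_j$, so the owner of $w_j$ would be in $S$.
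Following the cycle, $S$ would contain the agent who receives $o_2$ at $w$, and she would have to keep it, which is impossible.
Thus $S=\{1,2\}$, and $\succ'_S$ guarantees that these two agents swap.

If one of them reported a first choice other than her partner's endowment, the profile would lie outside $\Delta$, and suitable reports of the others would give her that first choice.
So their reported first choices are $o_2$ and $o_1$.
But then $\succ'_S$ can be completed to a profile in $\Delta$, at which they do not swap.
This is a contradiction.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We first prove uniqueness under two conditions on the domain.
\begin{itemize}
\item[(A)] For any distinct $o,o',o''$, some preference ranks $o$ first and ranks $o'$ above $o''$.
\item[(B)] Let $o$ and $o'$ be distinct members of $R\subseteq O$.
If some preference ranks $o$ first in $O$ and $o'$ second in $R$, then some preference ranks $o'$ first in $O$ and $o$ second in $R$.
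\end{itemize}

\begin{lemma}
\label{lem:core}
On a domain that satisfies (A) and (B), let $\varphi$ be individually rational, strategy-proof, non-bossy, and either pair efficient or onto.
Then $\varphi$ is TTC.
\end{lemma}

\begin{proof}
A \textit{top cycle} at a profile is a cyclically ordered set of agents in which each member's first choice is the next member's endowment.
It is \textit{executed} if all its members receive their first choices.
An agent is \textit{active} if her first choice is not her endowment.
By Lemma~\ref{lem:mono},
\begin{quote}
$(*)$ whether a top cycle is executed does not change when its members change their preferences while keeping their first choices.
\end{quote}

Steps 1--3 show that all top cycles are executed.
Suppose not.
Choose a profile $\succ$ and an unexecuted top cycle $C$ so that the number of active agents is as small as possible and, subject to this, $|C|$ is as small as possible.
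By individual rationality, $|C|\ge2$.
A \textit{variant} is a profile that agrees with $\succ$ outside $C$ and has the same first choices in $C$.
By $(*)$, $C$ is unexecuted at every variant.

\medskip\noindent
\textbf{Step 1.} \textit{At every variant, the members of $C$ receive the objects in $O_C$.}

Suppose that the allocation $a$ chosen at some variant gives a member of $C$ the object $o_g$, where $g\notin C$.
Agent $g$ is active, by individual rationality.
We modify the profile three times.

First, give each $j\notin C\cup\{g\}$ a preference that ranks $a_j$ first and ranks $o_j$ above $o_g$.
Such a preference exists by (A), since $a_j\ne o_g$.
By Lemma~\ref{lem:mono}, the allocation is still $a$.
No inactive agent becomes active, because an inactive agent $j$ has $a_j=o_j$.

Second, use (A) to give each $j\in C$ a preference that keeps her first choice and ranks $o_j$ above $o_g$.
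The allocation may change, but $C$ is still unexecuted by $(*)$.
Every agent other than $g$ now ranks $o_g$ below her endowment, so $g$ receives $o_g$.

Third, let $g$ rank $o_g$ first.
By Lemma~\ref{lem:mono}, the allocation does not change.
Now $C$ is an unexecuted top cycle at a profile with fewer active agents, a contradiction.

\medskip\noindent
\textbf{Step 2.} \textit{A contradiction if $\varphi$ is onto.}

Let $a=\varphi(\succ)$.
Let $b$ give the members of $C$ their first choices and agree with $a$ elsewhere.
By Step~1, $b$ is an allocation.
Change each preference outside $C$ to one that ranks the agent's object in $a$ first.
By Lemma~\ref{lem:mono}, the allocation remains $a$.
On the other hand, every agent $j$ now ranks $b_j$ first, so ontoness and Lemma~\ref{lem:mono} imply that the allocation is $b$.
Hence $C$ is executed at $\succ$, a contradiction.

\medskip\noindent
\textbf{Step 3.} \textit{A contradiction if $\varphi$ is pair efficient.}

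At any variant, consider $i\in C$ and her second-best object in $O_C$.
If she reports this object first, she belongs to a top cycle properly contained in $C$, and the number of active agents does not increase.
That cycle is executed, by minimality.
By strategy-proofness and Step~1, every member of $C$ therefore receives her best or second-best object in $O_C$ at every variant.

Call two members of $C$ \textit{paired} if each ranks the other's first choice second in $O_C$.
Paired agents receive their two first choices in some order, and pair efficiency implies that each receives her own.

Choose a variant with as many paired agents as possible.
Some $i\in C$ does not receive her first choice.
She receives her second-best object in $O_C$, which is the first choice of another member $j$.
Then $j$ does not receive her first choice either, so neither $i$ nor $j$ is paired with anyone.
By (B) with $R=O_C$, agent $j$ can keep her first choice and rank $i$'s first choice second in $O_C$.
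This pairs $i$ with $j$ and preserves all existing pairs, a contradiction.

\medskip\noindent
\textbf{Step 4.} \textit{$\varphi$ is TTC.}

We now know that top cycles are executed at every profile.
Suppose that $\varphi(\succ)$ differs from the TTC allocation $b$ at some profile $\succ$.
List the TTC cycles in order of removal, and let $C$ be the first on which $\varphi(\succ)$ and $b$ differ.
Let every member $j$ of an earlier cycle rank $b_j$ first.
This does not change the allocation.
The earlier cycles are now top cycles, so they are executed whatever the other agents report.

Next, one at a time, let each $i\in C$ rank $b_i$ first.
If $i$ receives $b_i$ just before her change, the allocation is unchanged.
Otherwise she receives something worse than $b_i$, because all better objects go to earlier cycles.
By strategy-proofness, she does not receive $b_i$ after her change either.
Thus, after every change, some $j\in C$ does not receive $b_j$.
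At the end, $C$ is an unexecuted top cycle, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:AB}
A liftable domain with free triples satisfies (A) and (B).
\end{lemma}

\begin{proof}
For (A), take a preference that ranks $o,o',o''$ in this order, and lift $o$.
The upper contour set of $o'$ is unchanged, so $o'$ stays above $o''$.
For (B), lift $o'$ in the given preference.
Each object in $R\setminus\{o,o'\}$ keeps its upper contour set, which contains $o$.
\end{proof}

We now prove the theorem.
TTC satisfies (i) and (ii).
Conversely, let $\varphi$ be individually rational, strategy-proof, non-bossy, and pair efficient or onto.
Let $\bar\varphi$ be its extension to $\Db^N$ from Theorem~\ref{thm:ext}.
If $\bar\varphi(\succ)=a$, there is $\succ'\in\D^N$ with $U(\succ'_i,a_i)=U(\succ_i,a_i)$ for all $i$, and $\varphi(\succ')=a$ by Lemma~\ref{lem:mono}.
Individual rationality and pair efficiency of $a$ depend only on these upper contour sets, so $\bar\varphi$ inherits each of them from $\varphi$.
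It also inherits ontoness.
The domain $\Db$ has free triples because it contains $\D$, and it is liftable by Lemma~\ref{lem:lift}.
By Lemmas~\ref{lem:core} and~\ref{lem:AB}, $\bar\varphi$ is TTC, and hence so is $\varphi$.
\qed

\medskip
Lemma~\ref{lem:core} applies directly to the circular domain.
The two preferences that start at $o$ rank the other objects in opposite orders, which gives (A).
For (B), start at $o'$ and reverse the direction.

\subsection{Proof of Theorem~\ref{thm:iff}}

A \textit{bottleneck} is a partition of $O$ into nonempty sets $Z$, $\{o_g\}$, and $W$ such that no preference in the domain ranks some $z\in Z$ above some $w\in W$ and ranks that $w$ above $o_g$.

\begin{lemma}
\label{lem:stop}
On a top-attainable domain with a bottleneck, there is an individually rational, Pareto efficient, strategy-proof, and non-bossy mechanism other than TTC.
\end{lemma}

\begin{proof}
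The bottleneck implies the following for every admissible preference.
\begin{quote}
$(\dagger)$ If $o_g\in R\subseteq O$ and the best object in $R$ is not in $W$, then $o_g$ is ranked above every object in $R\cap W$.
\end{quote}

Fix an agent $k$ with $o_k\in W$, and consider the following procedure.
Initially, each agent holds her endowment.
Each remaining object points to its holder, and each remaining agent points to her best remaining object.
There is one exception: if $k$ still holds $o_k$, the object $o_g$ remains, and $k$'s best remaining object is in $Z$, then $k$ points to $o_g$.
At each step, choose a cycle.
If it contains one agent, she leaves with the object she holds.
Otherwise, its agents take the objects they point to and stay.

An agent who holds her best remaining object points to it until she leaves.
So $k$ trades at most twice, everyone else trades at most once, and the procedure ends.
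Two cycles present at the same time are disjoint, and carrying out one leaves the other intact.
For the exceptional pointer, this follows from $(\dagger)$: agent $k$'s best remaining object stays in $Z\cup\{o_g\}$ as long as $o_g$ remains.
Any two available steps therefore commute, so the final allocation does not depend on the order of steps.

Every trade benefits its participants, by $(\dagger)$ in the exceptional case.
Hence the resulting mechanism is individually rational.
Every agent leaves with her best remaining object, so it is Pareto efficient.

For incentives, fix an agent $i$ and the others' reports.
Carry out cycles not containing $i$ for as long as possible, and let $R$ be the set of remaining objects.
This stage does not use $i$'s report.
Every path of pointers now leads to $i$, so she closes a cycle by pointing to any object in $R$.
If $i\ne k$ or $o_g\notin R$, she takes her best object in $R$ and can leave at once.
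The allocation then depends on her report only through that object.

Now let $i=k$ and $o_g\in R$.
Let $R'$ be the set of objects that remain after $k$ takes $o_g$ and cycles not containing her are again carried out for as long as possible.
This set contains $o_g$ and does not depend on her report.
If her best object in $R$ is in $W$, she receives it.
Otherwise she takes $o_g$ and later receives her best object in $R'$, which is not in $W$ by $(\dagger)$.
Again by $(\dagger)$, in both cases she receives her best object in the fixed set
\[
(R\cap W)\cup(R'\setminus W).
\]
That object reveals which case occurred and determines the allocation.
Hence the mechanism is strategy-proof and non-bossy.

Finally, take $o_j\in Z$.
Let $k$ rank $o_j$ first, let $j$ and $g$ rank $o_k$ first, and let everyone else rank her endowment first.
The mechanism gives $o_k$ to $g$, whereas TTC gives it to $j$.
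\end{proof}

Top-reachability passes to submarkets, because adjacent preferences restrict to preferences that are adjacent or equal.
Free triples also pass to submarkets, so the ``if'' part follows from Theorem~\ref{thm:main}.

Conversely, suppose that no preference ranks $z$, $w$, and $o_g$ in this order.
In the submarket of their three owners, $\{z\}$, $\{o_g\}$, and $\{w\}$ form a bottleneck.
Lemma~\ref{lem:stop} provides an alternative to TTC, which is group strategy-proof by Lemma~\ref{lem:gsp}.
\qed

\subsection{Proof of Theorem~\ref{thm:graph}}

The domain $\mathcal P(G)$ is liftable, and hence top-attainable.
Indeed, an object $o$ and the objects ranked above it form a connected set.
This set can be listed starting from $o$ with all initial segments connected, and the rest of the ranking can be kept.

Suppose that $G$ is 2-connected.
For distinct $o,o',o''$, there is a path from $o$ to $o'$ that avoids $o''$.
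Some preference in $\mathcal P(G)$ begins with this path, and it ranks $o,o',o''$ in this order.
So the domain has free triples, and Lemmas~\ref{lem:core} and~\ref{lem:AB} give uniqueness.

Suppose that $o_g$ is a cut vertex.
Let $Z$ be a component of $G-o_g$, and let $W$ be the union of the other components.
If a preference ranked $z\in Z$ above $w\in W$ and $w$ above $o_g$, then $w$ and the objects above it would form a disconnected set.
So this partition is a bottleneck, and Lemmas~\ref{lem:stop} and~\ref{lem:gsp} provide an alternative to TTC.
\qed

\section*{APPENDIX C: The Role of the Assumptions}

No axiom in Theorem~\ref{thm:main} can be dropped.
A serial dictatorship violates only individual rationality, and the no-trade mechanism violates only pair efficiency and ontoness.
On a generic planar domain with $n\ge5$, Goel and Tamura's mechanism satisfies everything except non-bossiness, and hence group strategy-proofness.
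The next example shows that the domain assumption cannot be weakened to top-attainability.

\begin{example}[Free triples without top-reachability]
Let $n\ge5$.
Let $\D$ consist of all preferences that rank $o_3$ second whenever they rank $o_1$ or $o_2$ first.
This domain is top-attainable.
It also has free triples.
This is clear for a triple that avoids $o_1$ and $o_2$.
Any other triple omits one of $o_3,o_4,o_5$, which can be ranked first with no restriction on the rest.

Let $\Delta$ be the set of profiles at which the first choices of agents $1,\ldots,n$ are
\[
(o_2,\ o_1,\ o_4,\ o_5,\ \ldots,\ o_n,\ o_2).
\]
Let $a^*$ give $o_3$ to agent 1 and these first choices to everyone else.
Let $\varphi$ choose $a^*$ on $\Delta$ and agree with TTC elsewhere.
Then $\varphi$ is individually rational and Pareto efficient, and it differs from TTC.
To show that it is group strategy-proof, we use the following claim.

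\medskip\noindent
\textit{Claim. Let $\succ\in\Delta$ and $\succ'\notin\Delta$, and let $b$ be the TTC allocation at $\succ'$.
If $a^*_i\succeq'_i b_i$ for every $i$ with ${\succ'_i}\ne{\succ_i}$, then $b=a^*$.}

\medskip
Consider a top cycle at $\succ'$.
Each member $i$ ranks $a^*_i$ first, except that agent 1 may rank $o_2$ first.
So either $b=a^*$ or the cycle is $\{1,2\}$.
In the latter case, remove agents 1 and 2 and consider a cycle among the others.
Each member $i<n$ points to $o_{i+1}$, so the cycle contains $n$.
Agent $n$ then ranks $o_2$ above all of $o_3,\ldots,o_n$.
By the definition of $\D$, she ranks $o_2$ first and $o_3$ second.
The cycle therefore contains all of $3,\ldots,n$.
Each $i$ with $3\le i<n$ prefers $o_{i+1}$ to $o_3$, so she ranks neither $o_1$ nor $o_2$ first, and her first choice is $o_{i+1}$.
This gives $\succ'\in\Delta$, a contradiction, which proves the claim.

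Since TTC is group strategy-proof and $\varphi$ is constant on $\Delta$, a manipulation must enter or leave $\Delta$.
The claim excludes one that enters.
Suppose that one leads from $\succ\in\Delta$ to $\succ'\notin\Delta$, with outcome $b$.
Each misreporting agent $i$ must receive $a^*_i$, except that agent 1 may receive $o_2$.
If she does, replace her report by the truth, which leaves the TTC allocation unchanged.
The profile remains outside $\Delta$.
Otherwise all paths of first choices at $\succ'$ would lead to agent 1, so her reported first choice would be $b_1=o_2$, and $\succ'$ would itself be in $\Delta$.
We may thus assume that $b_i=a^*_i$ for every misreporting agent.
The claim gives $b=a^*$, so no one gains.
\end{example}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arrow, K. J. (1951). \textit{Social Choice and Individual Values}. Wiley.

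Bade, S. (2019). Matching with single-peaked preferences. \textit{Journal of Economic Theory} 180, 81--99.

Bird, C. G. (1984). Group incentive compatibility in a market with indivisible goods. \textit{Economics Letters} 14, 309--313.

Demange, G. (1982). Single-peaked orders on a tree. \textit{Mathematical Social Sciences} 3, 389--396.

Doi, R., K. Ikeda, and K. Nakamura (2026). Obvious group manipulations and Top Trading Cycles. arXiv:2611.13469.

Ekici, \"O. (2024). Pair-efficient reallocation of indivisible objects. \textit{Theoretical Economics} 19, 551--564.

Ekici, \"O., and M. B. Yenmez (2026). Pair rationality and top trading cycles on single-peaked and single-dipped domains. arXiv:2609.39163.

Goel, S., and Y. Tamura (2025). TTC domains. arXiv:2501.15422, revised 2026.

Hu, X., and J. Zhang (2024). Characterization of Top Trading Cycles with single-dipped preferences. \textit{Economics Letters} 241, 111822.

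Huang, Z., and G. Tian (2024). Matching within limited distance. Working paper.

Liu, P. (2018). A large class of strategy-proof exchange rules with single-peaked preferences. Working paper, Singapore Management University.

Ma, J. (1994). Strategy-proofness and the strict core in a market with indivisibilities. \textit{International Journal of Game Theory} 23, 75--83.

P\'apai, S. (2000). Strategyproof assignment by hierarchical exchange. \textit{Econometrica} 68, 1403--1433.

Peters, D., and M. Lackner (2020). Preferences single-peaked on a circle. \textit{Journal of Artificial Intelligence Research} 68, 463--502.

Roth, A. E. (1982). Incentive compatibility in a market with indivisible goods. \textit{Economics Letters} 9, 127--132.

Roth, A. E., and A. Postlewaite (1977). Weak versus strong domination in a market with indivisible goods. \textit{Journal of Mathematical Economics} 4, 131--137.

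Sato, S. (2013). A sufficient condition for the equivalence of strategy-proofness and nonmanipulability by preferences adjacent to the sincere one. \textit{Journal of Economic Theory} 148, 259--278.

Shapley, L., and H. Scarf (1974). On cores and indivisibility. \textit{Journal of Mathematical Economics} 1, 23--37.

Takamiya, K. (2001). Coalition strategy-proofness and monotonicity in Shapley--Scarf housing markets. \textit{Mathematical Social Sciences} 41, 201--213.

Tamura, Y. (2023). Object reallocation problems with single-dipped preferences. \textit{Games and Economic Behavior} 140, 181--196.

\endgroup
\end{document}
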